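# A Short Proof of the Cutoff Theorem for Token-Passing Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aminof, Jacobs, Khalimov and Rubin (2014) proved that token-passing systems on arbitrary topologies have cutoffs for prenex indexed CTL\*\X, once the number of index quantifiers and the nesting depth of path quantifiers are fixed. Their proof relates the temporal theory of a system to that of its graph, and then contracts the graph to one of bounded size.

We give a shorter, self-contained proof that needs neither step. Each vertex is coloured by the traces of the walks that leave it. Colours decrease lexicographically while the token moves between processes that the formula does not mention, and so there are finitely many of them. The proof assumes no fairness and allows deadlocks.

## 1 Introduction

Many protocols are meant to work for any number of identical processes. The parameterized model checking problem (PMCP) asks whether every instance of such a protocol satisfies a given specification. A *cutoff* is a size beyond which instances need not be checked. We consider token-passing systems, in which processes sit on the vertices of a directed graph and interact only by handing a valueless token along its edges.

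**Previous Results.** Emerson and Namjoshi [8] found cutoffs for rings and prenex indexed CTL\*\X. Clarke et al. [7] treated arbitrary topologies and $k$-indexed LTL\X, and showed that their result fails for 2-indexed CTL\X. The main theorem of Aminof et al. [1] extends both lines of work: every family of topologies has a cutoff for formulas with $k$ index quantifiers and path quantifiers nested to depth $d$.

The proof in [1] has four parts.

1. A reduction theorem shows that graphs satisfying the same depth-$d$ formulas give systems satisfying the same depth-$d$ formulas.
2. The vertices of a graph are marked, and the graph is shown to satisfy the same depth-$d$ formulas as its quotient by the marking, called its *contraction*.
3. The number of contractions is shown to be finite.
4. Index quantifiers are translated into Boolean formulas over representatives of the equivalence classes.

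The first three parts are sketched in [1], the second and third under a fairness assumption, with the details deferred to a full version. Aminof and Rubin [3] later used composition and finiteness theorems to handle several tokens.

**Questions.** The theorem speaks of neither contractions nor formulas evaluated on graphs. This suggests two questions.

*Question 1.* Can it be proved without them?

*Question 2.* Can one short argument cover all runs, including those that deadlock or avoid some processes forever?

**Our contributions.**

*Answer to Question 1.* Yes. We define a colouring of vertices by a one-line recursion. We prove that colours determine the truth of formulas in the system (Theorem 5) and that there are finitely many colours (Theorem 7). The cutoff theorem follows by counting (Theorem 1).

*Answer to Question 2.* Yes. The colouring is defined from all maximal walks, so unfair runs need no separate treatment and deadlocks take a few lines. Section 5 adapts the proof to other conventions on runs.

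*Technical contributions relative to previous work.* The markings of [1] record walks only up to the next quantified vertex. One must then prove that they capture the logic, which is the purpose of the contraction. Our colours record whole walks, so equal colours give matching walks by definition, and parts 1 and 2 become one lifting lemma and one induction on formulas. For part 3, we observe that putting a vertex in front of a walk, when it has the colour of the walk's first vertex, only adds a stutter. This makes colours lexicographically monotone (Lemma 6). Part 4 becomes a count of subsets of a finite set. Section 6 credits the ideas we reuse.

## 2 Definitions and Existing Results

Write $[k]=\{1,\dots,k\}$. Sequences are non-empty and may be finite or infinite. Functions are applied to sequences letter by letter.

A *stretching* of a sequence replaces each entry by a finite, positive number of copies. Write $u\approx w$ if $u$ and $w$ have a common stretching. Equivalently, they agree after adjacent equal letters are merged, and they are both finite or both infinite. The relation $\approx$ is an equivalence and is preserved by finite and infinite concatenation. The class of $w$ is written $\langle w\rangle$.

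### 2.1 System Model

We use the direction-unaware model of [1].

**Process Template $P$.** A template is a finite transition system whose states are labelled by atoms and split into sets $T$ (having the token) and $N$ (not having it). It has initial states $\iota_t\in T$ and $\iota_n\in N$. A *send* transition leads from $T$ to $N$, a *receive* transition leads from $N$ to $T$, and an *internal* transition stays in $T$ or in $N$. We require:

- **(P1)** every state has an outgoing transition;
- **(P2)** no infinite path consists only of internal transitions.

Condition (P2) is equivalent to the requirement in [1] that sends and receives alternate forever on every infinite path.

Call a process *ready* if it has a send or a receive transition available. By (P1), a process with no internal transition available is ready. So by (P2), every process can become ready by finitely many internal transitions.

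**Topology $G$.** A topology is a finite directed graph $(V,E)$ without self-loops, together with an initial vertex. A *dead end* is a vertex with no outgoing edge.

**Token-Passing System $P^G$.** A state $s$ assigns a state of $P$ to each vertex, with exactly one vertex $h(s)$ having the token. In the initial state, the initial vertex is in $\iota_t$ and all others are in $\iota_n$. A step is either an internal transition of one process, or a *pass* along an edge $(u,w)$, in which $u$ sends and $w$ receives.

We call paths in $G$ *walks* and paths in $P^G$ *runs*. A walk or run is *maximal* if it is infinite or cannot be extended.

### 2.2 Indexed Temporal Logics

Formulas of depth $0$ are Boolean combinations of atoms. Formulas of depth at most $d+1$ are Boolean combinations of formulas of depth at most $d$ and formulas $\mathsf E\psi$. Here $\psi$ is built from formulas of depth at most $d$ using Boolean connectives and the until operator $\mathsf U$. A state satisfies $\mathsf E\psi$ if some maximal run from it satisfies $\psi$. The formulas of depth at most $d$ form the logic $\mathrm{CTL}^*_d\backslash\mathrm X$.

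We use one standard fact [9, 4], which is an immediate induction on the formula.

**Stuttering invariance.** A formula built from atoms by Boolean connectives and $\mathsf U$ has the same truth value on any two $\approx$-equivalent sequences of valuations.

A *$k$-indexed* formula has the form $Q_1x_1\dots Q_kx_k.\,\varphi$, where the atoms of $\varphi$ are of the form $p_{x_i}$, meaning that $p$ holds in process $x_i$. Each $Q_i$ is $\forall$ or $\exists$. Its range may be restricted by a Boolean combination of equalities and edge relations among $x_1,\dots,x_i$. This includes the quantifiers over $x\in Y$ and $x\in E(y)$ of [1]. Up to equivalence of the restrictions, there are finitely many quantifier prefixes for each $k$. The formula $\varphi$ is evaluated in the initial state.

### 2.3 Parameterized Model Checking Problem and Cutoffs

A *parameterized topology* $\mathbf G$ is a set of topologies. The PMCP asks, given $P$ and $\Phi$, whether $P^G\models\Phi$ for all $G\in\mathbf G$. A number $c$ is a *cutoff* for $\mathbf G$ and a class of formulas if the following holds for every template $P$ and every $\Phi$ in the class: if $P^G\not\models\Phi$ for some $G\in\mathbf G$, then $P^G\not\models\Phi$ for some $G\in\mathbf G$ with at most $c$ vertices.

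**Existing Results.** Theorem 2 below is the main theorem of [1, Section 4]. Its bound on the depth cannot be dropped [7, Corollary 3]. Our proof uses no result from either paper.

## 3 Method for Proving Existence of Cutoffs

A *$k$-marked topology* is a topology with distinct vertices $g_1,\dots,g_k$. These vertices and their processes are *visible*, and all others are *hidden*. The atom $p@i$ says that $p$ holds in process $g_i$.

**The colours $c_d$.** Let $c_0(g_i)=i$, and let $c_0(v)=0$ for hidden $v$. For $d\ge0$ define

$$
W_d(v)=\{\langle c_d(\pi)\rangle : \pi \text{ is a maximal walk from } v\},
\qquad
c_{d+1}(v)=\big(c_d(v),\,W_d(v)\big).
$$

We call $c_d(v)$ the *$d$-colour* of $v$. It determines $c_j(v)$ for all $j\le d$. Colours do not mention vertices, so they can be compared across topologies. For example, in a uni-directional ring and for $d\geq1$, two hidden vertices have the same $d$-colour exactly when the next visible vertex is the same for both.

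**The view of a state.** The *$d$-view* of a state $s$ of $P^G$ is

$$
\mathrm{view}_d(s)=\big(s(g_1),\dots,s(g_k),\,c_d(h(s))\big).
$$

The proof rests on two properties, each required for all $k$ and $d$.

**LOCALITY.** Let $P$ be a template and let $G,G'$ be $k$-marked topologies. States of $P^G$ and $P^{G'}$ with the same $d$-view satisfy the same formulas of depth at most $d$ over the atoms $p@i$.

**FINITENESS.** The set $C_d$ of all $d$-colours that occur in $k$-marked topologies is finite.

**Theorem 1 (LOCALITY and FINITENESS give cutoffs).** *If both properties hold, then every $\mathbf G$ has a cutoff for $k$-indexed $\mathrm{CTL}^*_d\backslash\mathrm X$, for all $k$ and $d$.*

*Proof.* Let $\bar g$ be a $k$-tuple of vertices of $G$, possibly with repetitions. Mark its distinct entries in order of first occurrence. The *type* of $(G,\bar g)$ consists of the set $\{(i,j):g_i=g_j\}$ and the $d$-colour of the initial vertex. By FINITENESS, there are finitely many types.

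Fix $P$ and $\Phi=Q_1x_1\dots Q_kx_k.\,\varphi$. The first component of the type tells us how to rewrite $\varphi(\bar g)$ over the atoms $p@i$. The second tells us which visible process, if any, starts with the token, and so it determines the $d$-view of the initial state. By LOCALITY, there is a set $S$ of types such that, for all $G$ and $\bar g$, we have $P^G\models\varphi(\bar g)$ exactly when $(G,\bar g)$ has its type in $S$. Thus $P^G\models\Phi$ if and only if $G$ satisfies the condition

$$
Q_1g_1\dots Q_kg_k:\ \mathrm{type}(G,\bar g)\in S .
$$

This condition is specified by the prefix and by $S$. So only finitely many conditions arise as $P$ and $\Phi$ vary. For each one that fails somewhere in $\mathbf G$, choose one topology of $\mathbf G$ in which it fails. Any upper bound on the sizes of the chosen topologies is a cutoff. ∎

## 4 Existence of Cutoffs for $k$-indexed $\mathrm{CTL}^*_d\backslash\mathrm X$

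**Theorem 2 ([1]).** *For all $k$ and $d$, every parameterized topology has a cutoff for $k$-indexed $\mathrm{CTL}^*_d\backslash\mathrm X$.*

**Corollary 3 ([1]).** *For fixed $\mathbf G$, $k$ and $d$, the PMCP is decidable.*

The corollary holds because only a fixed finite list of topologies has to be checked. By Theorem 1, it remains to prove the two properties.

### Locality

Fix a template $P$ and $k$-marked topologies $G$ and $G'$, with visible vertices $g_i$ and $g'_i$.

**Lemma 4 (Lifting).** *Let $s$ and $s'$ be states of $P^G$ and $P^{G'}$ with the same $(d+1)$-view. For every maximal run $\rho$ from $s$, there is a maximal run $\rho'$ from $s'$ with $\mathrm{view}_d(\rho')\approx\mathrm{view}_d(\rho)$.*

*Proof.* Let $\pi$ be the walk that the token follows in $\rho$. If $\rho$ is infinite, then so is $\pi$, by (P2). If $\rho$ is finite, then in its last state no process has an internal transition. All processes are then ready, yet no pass is possible, so $\pi$ ends in a dead end. In both cases $\pi$ is maximal and $h(\rho)$ is a stretching of $\pi$.

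Since $W_d(h(s))=W_d(h(s'))$, there is a maximal walk $\pi'$ from $h(s')$ with $c_d(\pi')\approx c_d(h(\rho))$. We can therefore stretch $\rho$ to $s_0s_1\dots$ and $\pi'$ to $v_0v_1\dots$, both of the same length, so that

$$
c_d(h(s_t))=c_d(v_t)\quad\text{for all } t .
$$

We build $\rho'$ in stages. It passes through states $s'_0=s',s'_1,\dots$ with $h(s'_t)=v_t$ and $\mathrm{view}_d(s'_t)=\mathrm{view}_d(s_t)$. Call a step *silent* if it preserves the $d$-view. A hidden process can always be made ready by silent steps. To get from $s'_t$ to $s'_{t+1}$, we distinguish two cases.

- **$c_d(v_t)\neq c_d(v_{t+1})$.** Then $s_t\to s_{t+1}$ is a pass, and $(v_t,v_{t+1})$ is an edge. As the colours match, the sender in $\rho$ is $g_i$ iff $v_t=g'_i$, and the receiver is $g_i$ iff $v_{t+1}=g'_i$. Make the hidden vertices among $v_t,v_{t+1}$ ready. Then pass the token from $v_t$ to $v_{t+1}$, with each visible participant taking the same transition as its counterpart in $\rho$.

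- **$c_d(v_t)=c_d(v_{t+1})$.** There are no self-loops, so the colour changes along every edge with a visible endpoint. Hence, if $v_t\ne v_{t+1}$, both are hidden. In that case make them ready and pass the token, all silently. For the same reason, the move from $s_t$ to $s_{t+1}$ involves a visible process only if it is an internal step of some $g_i$. In that case let $g'_i$ now take the same step.

In each stage, all steps except possibly the last are silent. So $\rho'$ and $\rho$ go through the same $d$-views, up to repetition.

If $\rho$ is infinite, then so are $\pi'$ and $\rho'$, and we are done. If $\rho$ is finite, the construction ends with the token in a dead end. The visible processes are in the same states as at the end of $\rho$, so they have no internal transitions. Extend $\rho'$ to a maximal run. This adds only internal steps of hidden processes, which are silent and, by (P2), finite in number. ∎

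**Theorem 5 (Locality).** *LOCALITY holds.*

*Proof.* We use induction on $d$, for all $G$ and $G'$ at once. The case $d=0$ holds because a view contains the states of the visible processes.

Let $s$ and $s'$ have the same $(d+1)$-view. They also have the same $d$-view, so it suffices to treat formulas $\mathsf E\psi$ with $\psi$ built from formulas of depth at most $d$. Suppose a maximal run $\rho$ from $s$ satisfies $\psi$, and take $\rho'$ from Lemma 4. By induction, the truth values of the formulas from which $\psi$ is built are a function of the $d$-view, and this function is the same in both systems. By stuttering invariance, $\rho'$ satisfies $\psi$. The converse is symmetric. ∎

### Finiteness

Regard the $d$-colour of a hidden vertex $v$ as the tuple $(0,W_0(v),\dots,W_{d-1}(v))$. For two such tuples, write $a\succ b$ if they differ and, at the first position where they do, the entry of $a$ strictly contains that of $b$. This is a lexicographic order, so it is transitive and irreflexive.

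**Lemma 6 (Descent).** *If $(u,w)$ is an edge between hidden vertices, then $c_d(u)=c_d(w)$ or $c_d(u)\succ c_d(w)$.*

*Proof.* Suppose the colours first differ in the entry $W_j$. Then $c_j(u)=c_j(w)$. If $\pi$ is a maximal walk from $w$, then $u\pi$ is a maximal walk from $u$, and $c_j(u\pi)\approx c_j(\pi)$. Hence $W_j(u)\supseteq W_j(w)$. ∎

**Theorem 7 (Finiteness).** *FINITENESS holds.*

*Proof.* We have $C_0\subseteq\{0,\dots,k\}$. Assume that $C_d$ is finite. It suffices to show that $W_d(v)$ takes finitely many values over all $k$-marked topologies and all $v$.

A *leg* is a walk all of whose vertices, except possibly the first, are hidden. By Lemma 6, the $d$-colour changes at most $|C_d|$ times along a leg. So the classes $\langle c_d(\sigma)\rangle$ of legs $\sigma$, over all $k$-marked topologies, form a finite set $L$.

For a vertex $u$, let $R(u)\subseteq L\times\{0,\dots,k\}$ consist of the pairs $(\langle c_d(\sigma)\rangle,e)$ such that $\sigma$ is a leg from $u$ and

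- either $e\geq1$, the leg $\sigma$ is finite, and $\sigma g_e$ is a walk,
- or $e=0$ and $\sigma$ is a maximal walk.

Consider the sequences $(\ell_1,e_1),(\ell_2,e_2),\dots$ with

$$
(\ell_1,e_1)\in R(v),\qquad (\ell_{n+1},e_{n+1})\in R(g_{e_n}), \tag{1}
$$

which stop when some $e_n=0$ and otherwise go on forever. Cutting a maximal walk from $v$ just before each later visit to a visible vertex gives such a sequence. Conversely, given such a sequence, any legs witnessing its pairs join up into a maximal walk from $v$. So $W_d(v)$ is exactly the set of concatenations $\ell_1\ell_2\cdots$ of these sequences.

Thus $W_d(v)$ is determined by $R(v),R(g_1),\dots,R(g_k)$. These are $k+1$ subsets of a fixed finite set. ∎

This completes the proof of Theorem 2.

## 5 Extensions

The same proof covers several variants of the model.

1. **Infinite-state processes.** We never used that $P$ is finite, so Theorem 2 holds for infinite templates too.

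2. **Infinite runs only.** In Lemma 4, $\rho'$ is infinite exactly when $\rho$ is. So the proof is unchanged if path quantifiers ignore finite runs.

3. **Fair runs.** Suppose that, as in [7], path quantifiers range over the runs in which the token visits every vertex infinitely often. Define $W_d$ using fair walks. Lemma 4 still holds because the token in $\rho'$ follows $\pi'$. Lemma 6 still holds because $u\pi$ is fair whenever $\pi$ is.

   Theorem 7 needs one more piece of finite data. Say that a set of triples in $[k]\times L\times[k]$ *covers* $G$ if every vertex lies on a leg witnessing $(\ell,e)\in R(g_i)$ for some triple $(i,\ell,e)$ of the set. A sequence (1) comes from a fair walk iff it is infinite and the triples $(e_{n-1},\ell_n,e_n)$ that occur infinitely often cover $G$. Necessity follows by the pigeonhole principle. For sufficiency, fix such a leg through each vertex, and at successive occurrences of a triple use the legs fixed for it in rotation. So $W_d(v)$ is determined by $R(v),R(g_1),\dots,R(g_k)$ and the family of covering sets, for which there are finitely many possibilities.

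4. **Diverging processes.** As in [1, Section 7], weaken (P2) to say only that every process can become ready by internal transitions. Suppose path quantifiers range over fair runs, or over runs with infinitely many passes. Then $\pi$ in Lemma 4 is infinite by assumption, the finite case does not arise, and the proof goes through.

**Remark 8.** Item 4 does need a restriction on runs. Let $P$ have states $\iota_n,\iota_t,q$, an internal loop on $\iota_n$, a send from $\iota_t$ to $q$, and receives from $\iota_n$ and $q$ to $\iota_t$. Let the atom $t$ hold only in $\iota_t$. Consider stars with edges in both directions and the centre as initial vertex. Put

$$
\psi_0=t_x\wedge\neg\mathsf{EG}\,t_x,\qquad \psi_{j+1}=t_x\,\mathsf U\,(\neg t_x\,\mathsf U\,\psi_j),
$$

where $\mathsf G$ means "always". Then $\psi_0$ says that $x$ has the token and no process is still in $\iota_n$. For $j\ge1$, the formula $\mathsf E\psi_j$ holds when $x$ is a leaf, since the token can visit the other leaves first. When $x$ is the centre, it holds iff there are at most $j$ leaves. So the formulas $\forall x.\,\mathsf E\psi_j$, which have $k=1$ and $d=2$, admit no cutoff.

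## 6 Related work

Theorem 2 and the plan of splitting it into two properties are due to Aminof et al. [1]. We also take from them the recursive labelling of vertices by sequences modulo stuttering, the cutting of walks at visible vertices, and the idea of projecting a run to a walk and lifting a matching walk. That simulation idea goes back to Emerson and Namjoshi [8], and summarizing the hidden part of a graph goes back to Clarke et al. [7].

Our colours are a stuttering version of the equivalences with which Shamir, Kupferman and Shamir [10] characterize CTL\* of bounded depth. A generalization of these is also used in [1]. Stuttering equivalence for branching time is due to Browne, Clarke and Grumberg [6].

Aminof and Rubin [3] treat systems with several multi-valued tokens, which we do not. As we recall it, their finiteness proof also rests on monotonicity, using an order on markings built from the suffix relation. We therefore claim no novelty for monotonicity as such, only for obtaining it directly from whole-walk colours and for the shorter proof that results. Our detailed comparison is with the argument presented in [1]; we did not have the full version of [1] or the proofs of [3] at hand.

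Aminof et al. [2] study topologies generated by monadic second-order formulas and graph operations. Bloem et al. [5] survey the area.

## 7 Summary

The cutoff theorem for token-passing systems follows from two facts about one colouring. A formula of depth $d$ depends only on the states of the visible processes and the $d$-colour of the token's position. There are finitely many $d$-colours, because they descend along hidden walks and every walk splits into legs at the visible vertices. Neither fact requires contracting the graph or evaluating formulas on it.
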